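\documentclass{amsart}

\usepackage{geometry, amssymb, esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\DeclareMathOperator{\re}{Re}

\title[Morrey's inequality for invariant energies]{On Morrey's inequality\\ for translation invariant convex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal modulus of continuity in Morrey's inequality for translation invariant convex integral energies, on $\R^N$ or on a countable abelian group. The energy may have a local part and an arbitrary, possibly singular, nonlocal kernel, and its growth may change with the direction and the size of the jump. We only require that it grows no faster than some power $p$. The modulus is given by an explicit formula involving only the energies of plane waves, up to a factor which depends on $p$ and on nothing else. For $p$-homogeneous energies, this yields the order of the sharp Morrey constant for every kernel, as well as nonlinear versions of the criteria of Chung--Fuchs and Kesten--Bretagnolle. In the homogeneous nonlocal case we also find the exact order of continuity of the extremals.
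\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Foreword}
For $0<s<1$ and $s\,p>N$, the fractional Morrey inequality states that
\begin{equation}
\label{frac}
\mm_{s,p}\,\frac{|u(0)-u(h)|^p}{|h|^{s\,p-N}}\le \iint_{\R^N\times\R^N}\frac{|u(x+z)-u(x)|^p}{|z|^{N+s\,p}}\,dx\,dz,\qquad \mbox{ for every } u\in C^\infty_0(\R^N),\ h\not=0.
\end{equation}
Brasco, Prinari and Sk \cite{BPS} studied the sharp constant $\mm_{s,p}$ and its extremals, after the work of Hynd and Seuffert \cite{HS} on the local case. Among other things, they proved that $\mm_{s,p}$ vanishes like $(s\,p-N)^{p-1}$ as $s\searrow N/p$.

Behind this estimate there is a general question: {\it how large can the increment of a function between two points be, if its energy is given?} In \eqref{frac} the dependence on $h$ is forced by scalings and rotations. For most energies neither symmetry is available, and it is not even clear whether finite energy implies continuity. In this paper we answer the question for all the energies of the form
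\begin{equation}
\label{energy}
\E(u)=\int_G \Phi_0(\nabla u)\,dx+\iint_{G\times G}\Phi\big(z,|u(x+z)-u(x)|\big)\,dx\,d\nu(z).
\end{equation}
Here $G$ is either $\R^N$ with the Lebesgue measure, or a countable abelian group with the counting measure. In the second case the first integral is absent, and we put $|0|=0$ and $|z|=1$ for $z\not=0$. Our standing assumptions are:
\begin{itemize}
\item[(H1)] $\nu$ is a $\sigma$-finite Borel measure on $G$ and $\Phi:G\times[0,\infty)\to[0,\infty)$ is a Borel function, with
\[
\int_G\Phi\big(z,\min\{1,|z|\}\big)\,d\nu(z)<\infty;
\]
\item[(H2)] $\Phi(z,\cdot)$ and $\Phi_0:\R^N\to[0,\infty)$ are convex and vanish at the origin, and $\Phi_0$ is even;
\item[(H3)] there is $1<p<\infty$ such that $\Phi(z,\lambda\,t)\le\lambda^p\,\Phi(z,t)$ and $\Phi_0(\lambda\,k)\le\lambda^p\,\Phi_0(k)$ for $\lambda\ge1$.
\end{itemize}
There is no ellipticity, scaling, symmetry or regularity assumption on $\nu$. We write $\Lip(G)$ for the real Lipschitz functions with compact support (finite support, if $G$ is countable). The {\it optimal modulus of continuity} is
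\[
\omega(h,E)=\sup_{u\in \Lip(G)}\Big\{u(0)-u(h)\,:\,\E(u)\le E\Big\},\qquad h\in G\setminus\{0\},\ E>0.
\]
On $\R^N$, mollification shows that $C^\infty_0(\R^N)$ gives the same supremum. We also allow $h=\infty$, with $u(\infty)=0$. Then $\omega(\infty,E)$ is the best $L^\infty$ bound.

\subsection{Main results}
Let $\widehat G$ be the group of characters $\xi$ of $G$, with the Plancherel measure $d\xi$. On $\R^N$ we have $\xi(z)=e^{i\,k\cdot z}$ and $d\xi=(2\pi)^{-N}dk$. The {\it symbol} of $\E$ is the energy density of a plane wave of amplitude $a>0$, that is
\[
\Psi(a,\xi)=\Phi_0(a\,k)+\int_G\Phi\big(z,a\,|1-\xi(z)|\big)\,d\nu(z).
\]
We say that $\xi$ {\it detects} $h$ if $\re\xi(h)\le0$. By convention, every character detects $\infty$. For $m>0$ and $j\in\Z$, we call the amplitude $a$ {\it admissible} if the set
\begin{equation}
\label{admissible}
\Big\{\xi\in\widehat G\,:\,\Psi(a,\xi)\le 2^j\,m\,a\Big\}
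\end{equation}
has measure at least $2^j$ and contains a character which detects $h$. We let $A_j(h,m)\in[0,\infty]$ be the supremum of the admissible amplitudes, with $\sup\emptyset=0$, and we set
\[
\PP(h,m)=\sum_{j\in\Z}A_j(h,m).
\]
Our main result (Theorem \ref{thm:main}) is that, under (H1)--(H3) alone,
\begin{equation}
\label{main}
\boxed{\ \frac1{C_p}\,\inf_{m>0}\left\{\frac Em+\PP(h,m)\right\}\le\omega(h,E)\le C_p\,\inf_{m>0}\left\{\frac Em+\PP(h,m)\right\}\ }
\end{equation}
for every $h$ and $E$. The constant depends only on the exponent in (H3). In particular, it does not depend on the kernel, on the dimension or on the group.

The formula has a simple meaning. With the frequencies \eqref{admissible} one can build a bump of height $a$, volume about $2^{-j}$ and energy at most about $m\,a$, which separates $0$ from $h$. Then \eqref{main} says that, up to a constant, nothing is better than piling up one such bump for each dyadic volume.

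\vskip.2cm\noindent
The result is most transparent for $p$-homogeneous energies, where $\Psi(a,\xi)=a^p\,\psi(\xi)$. The sharp Morrey constant $\mm(h)=\inf\{\E(u):u(0)-u(h)=1\}$ then satisfies
\begin{equation}
\label{wolff}
\mm(h)^{-\frac1{p-1}}\simeq\int_{\Lambda(h)}^\infty\left(\frac{|\{\psi\le t\}|}{t}\right)^\frac1{p-1}\frac{dt}t,\qquad \Lambda(h)=\inf\big\{\psi(\xi)\,:\,\xi\mbox{ detects }h\big\},
\end{equation}
see Theorem \ref{thm:hom}. Here and below, $\simeq$ stands for a two-sided bound with constants depending only on $p$. On $\R^N$, convergence of the integral at $t=\infty$ is necessary and sufficient for the embedding into bounded continuous functions. On a countable group, divergence at $t=0$ is necessary and sufficient for $p$-parabolicity (Corollaries \ref{cor:kesten} and \ref{cor:CF}). The rate $(s\,p-N)^{p-1}$ of \cite{BPS} is obtained by integrating a power, and it holds for every nondegenerate angular distribution of the jumps (Section \ref{sec:7}).

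\vskip.2cm\noindent
Finally, for homogeneous nonlocal energies on $\R^N$, we show that the integral in \eqref{wolff} is also the exact modulus of continuity of the extremals, again up to constants depending only on $p$ (Theorem \ref{thm:extremal}). For \eqref{frac} this gives the H\"older exponent $(s\,p-N)/(p-1)$ expected in \cite[Section 1.4]{BPS}, and shows that it cannot be improved.

\subsection{A note on earlier work and on the proof}
When $\E$ is quadratic, $\omega$ can be computed by Plancherel's theorem. In that case our two corollaries reduce to the symmetric cases of classical results: the criterion of Kesten and Bretagnolle for a L\'evy process to hit points \cite{Br, Ke}, and the recurrence criterion of Chung and Fuchs \cite{CF, KSp}. For other energies this road is closed, because {\it the symbol does not determine the energy}, not even up to constants (Remark \ref{rem:cube}). By \eqref{main}, it nevertheless determines the modulus of continuity.

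Outside the quadratic case, the sharp results on $\omega$ that we know from the literature concern energies with additional structure. These include radial kernels (Garsia and Rodemich \cite{GR}), differences along the coordinate axes (see Kolyada's survey \cite{Ko}), isotropic Orlicz--Sobolev spaces (Cianchi \cite{Ci1}) and their fractional versions (Alberico, Cianchi, Pick and Slav\'ikov\'a \cite{ACPS}). Boundedness for fully anisotropic local energies is characterized in \cite{Ci2}. We point out that these results on Orlicz spaces do not need (H3). Sobolev--type embeddings for general kernels are studied in \cite{AJ, Fo}. On vertex-transitive graphs, Tessera and Tointon \cite{TT} estimate the $p$-resistance $1/\mm$ by the volume growth, with upper and lower bounds which in general differ by logarithms and by factors depending on the degree. We refer to \cite{AFS} for $p$-parabolicity of graphs which are not locally finite.

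Our proof passes through translation invariant pseudodistances, which we call {\it lengths}. Each horizontal layer of a function produces a length, and the cone built on a length is a good test function. For this part we borrow Maz'ya's truncation method \cite{Maz} and the averaging argument of Coulhon and Saloff-Coste \cite{CS}. The main step is Proposition \ref{prop:key}: a length with low cost and small balls forces the existence of {\it many} plane waves with low energy. In high dimension these may only appear at a higher frequency, but then they are so numerous that this loss is repaid. The use of convolution powers to pass from a set with small doubling to characters comes from additive combinatorics: see Bogolyubov's lemma in \cite[Chapter 4]{TV} and Sanders' Freiman--type theorem \cite{Sa}. We prove all that we need directly.

\subsection{Some open issues}
Formula \eqref{main} holds up to a constant, and it does not give the exact value of $\mm_{s,p}$. We do not know what should replace it without (H3), or on a nonabelian group. We also do not study the extremals at infinity, for which we refer to \cite{Tav} in the case of \eqref{frac}.

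\subsection{Plan of the paper}
Section \ref{sec:2} introduces lengths and their cost. In Section \ref{sec:3} we compare them with plane waves. The proof of \eqref{main} is in Section \ref{sec:4}. Sections \ref{sec:5} and \ref{sec:6} deal with homogeneous energies and their extremals, and Section \ref{sec:7} contains some examples.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
We write $\Delta_zu(x)=u(x+z)-u(x)$, and $|F|$ for the measure of a subset of $G$ or $\widehat G$. Unless otherwise stated, $c$ and $C$ are positive constants depending only on $p$. By dominated convergence, $\Psi$ is finite and continuous. Every $h\not=0$ is detected by some character: it is enough to take a suitable power of a character with $\xi(h)\not=1$.

The functional $\E$ is convex. By (H2) and (H3), we have $\E(|u|)\le\E(u)$ and $\E(\Delta_hu)\le2^p\,\E(u)$. For $\alpha\le\beta$ we use the truncation
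\[
T_{\alpha,\beta}(t)=\min\big\{(t-\alpha)_+,\,\beta-\alpha\big\}.
\]
Since $\Phi(z,\cdot)$ is nondecreasing and superadditive, for every nondecreasing sequence $\{t_j\}_{j\in\Z}$ we have
\begin{equation}
\label{layers}
\sum_{j\in\Z}\E\big(T_{t_{j-1},t_j}(u)\big)\le\E(u).
\end{equation}

\subsection{Lengths}
On $\R^N$, we set $H_\lambda(z)=\sup\{k\cdot z:\Phi_0(k)\le\lambda\}\in[0,\infty]$.

\begin{definition}
A {\it length} is an even subadditive function $\ell:G\to[0,\infty)$, bounded by a multiple of $\min\{1,|z|\}$. Its {\it cost} is
\[
\I(\ell)=\I_0(\ell)+\int_G\Phi(z,\ell(z))\,d\nu(z),
\]
where $\I_0(\ell)=\inf\{\lambda>0:\ell\le H_\lambda\}$ on $\R^N$, and $\I_0=0$ on a countable group.
\end{definition}
Lengths are Lipschitz functions. The function $\lambda\mapsto H_\lambda(z)$ is nondecreasing and concave, and $t\,H_\lambda\le H_{t^p\lambda}$ for $t\ge1$. Thus $\I$ is finite, monotone and convex, and
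\begin{equation}
\label{scaling}
\I(t\,\ell)\le t\,\I(\ell)\ \mbox{ for }0\le t\le1,\qquad \I(t\,\ell)\le t^p\,\I(\ell)\ \mbox{ for }t\ge1.
\end{equation}
Since $\{\Phi_0\le\lambda\}$ is closed and convex, it contains $k$ if and only if $k\cdot z\le H_\lambda(z)$ for every $z$. By differentiating at $z=0$, we get for a Lipschitz function $u$
\begin{equation}
\label{gradient}
|\Delta_zu|\le\ell(z)\ \mbox{ for every }z\qquad\Longrightarrow\qquad\Phi_0(\nabla u)\le\I_0(\ell)\ \mbox{ a.\,e.}
\end{equation}
In the same way, and since $|1-e^{i\,k\cdot z}|\le|k\cdot z|$, the length $z\mapsto|1-\xi(z)|$ satisfies
\begin{equation}
\label{wave}
\I(a\,|1-\xi|)=\Psi(a,\xi).
\end{equation}

\subsection{Some technical facts}
We need two ways to produce lengths. The first one starts from a set of frequencies.

\begin{lemma}
\label{lm:bohr}
Let $B\subseteq\widehat G$ be a compact set with $|B|>0$, and let
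\[
\beta_B(z)=\fint_B|1-\xi(z)|\,d\xi.
\]
Then $\beta_B$ is a length and $\I(a\,\beta_B)\le\sup_{\xi\in B}\Psi(a,\xi)$. The set $\{\beta_B<1/2\}$ is relatively compact and has measure at most $4/|B|$.
\end{lemma}
\begin{proof}
Clearly $\beta_B$ is a length. We claim that $\I(a\,\beta_B)\le\fint_B\Psi(a,\xi)\,d\xi$. For the nonlocal part this is Jensen's inequality. For the local part, given $z$ we have $a\,\beta_B(z)\le\overline k\cdot z$ with $\overline k=\fint_Ba\,\mathrm{sign}(k\cdot z)\,k\,d\xi$, and $\Phi_0(\overline k)\le\fint_B\Phi_0(a\,k)\,d\xi$.

On $\{\beta_B<1/2\}$ we have $|\int_B\xi(z)\,d\xi|\ge|B|/2$. The last assertion then follows from Plancherel's theorem and the Riemann--Lebesgue lemma.
\end{proof}

The second one starts from a function.

\begin{lemma}
\label{lm:function}
For $u\in\Lip(G)$ and $v>0$, let
\[
\ell_{u,v}(z)=\sup\left\{\int_G\varphi\,|\Delta_zu|\,dx\,:\,0\le\varphi\le\frac1v,\ \int_G\varphi\,dx\le1\right\}.
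\]
Then $\ell_{u,v}$ is a length and $\I(\ell_{u,v})\le\E(u)/v$. If $|\{u\not=0\}|\le v/2$, we also have
\begin{equation}
\label{smallball}
\left|\left\{\ell_{u,v}<\frac{\|u\|_{L^1}}{2\,v}\right\}\right|\le v.
\end{equation}
\end{lemma}
\begin{proof}
The class of weights $\varphi$ is translation invariant, thus $\ell_{u,v}$ is a length. By Jensen's inequality,
\[
\Phi(z,\ell_{u,v}(z))\le\frac1v\,\int_G\Phi(z,|\Delta_zu|)\,dx.
\]
On $\R^N$, the weight $\widetilde\varphi=\int_0^1\varphi(\cdot-t\,z)\,dt$ is in the same class as $\varphi$. We have $\int\varphi\,|\Delta_zu|\,dx\le\overline k\cdot z$ with $\overline k=\int\widetilde\varphi\,\mathrm{sign}(\nabla u\cdot z)\,\nabla u\,dx$, and $\Phi_0(\overline k)\le v^{-1}\int\Phi_0(\nabla u)\,dx$. This proves the bound on the cost.

Now let $S=\{u\not=0\}$ have measure at most $v/2$. We can take $\varphi=v^{-1}\,1_{\{\Delta_zu\not=0\}}$, so that
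\[
v\,\ell_{u,v}(z)\ge\|\Delta_zu\|_{L^1}\ge\|u\|_{L^1}-\int_G|u(x)|\,1_S(x+z)\,dx.
\]
The integral in $z$ of the last term equals $|S|\,\|u\|_{L^1}$. Hence this term exceeds $\|u\|_{L^1}/2$ on a set of measure at most $2\,|S|\le v$.
\end{proof}

The last lemma shows that bumps with geometrically decreasing volumes interact weakly.

\begin{lemma}
\label{lm:pile}
For $j$ in a finite subset of $\Z$, let $u_j\in\Lip(G)$ and let $\ell_j$ be a length, with $|\Delta_zu_j|\le\ell_j(z)$ for every $z$ and $|\{u_j\not=0\}|\le2^{3-j}$. Then
\[
\E\Big(\sum_ju_j\Big)\le C\,\sum_j2^{-j}\,\I(\ell_j).
\]
\end{lemma}
\begin{proof}
Let $\theta=2^{-1/p}$. By (H3) and convexity with the weights $(1-\theta)\,\theta^{i-j}$, whose sum is at most $1$, we get
\[
\Phi\Big(z,\sum_{j\le i}\ell_j(z)\Big)\le C\,\sum_{j\le i}2^{(i-j)\,(1-\frac1p)}\,\Phi(z,\ell_j(z)).
\]
We fix $z$. The set of points $x$ for which $i$ is the largest index with $\Delta_zu_i(x)\not=0$ has measure at most $2^{4-i}$. Therefore
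\[
\int_G\Phi\Big(z,\Big|\sum_j\Delta_zu_j\Big|\Big)\,dx\le C\,\sum_j\Phi(z,\ell_j(z))\,\sum_{i\ge j}2^{-i}\,2^{(i-j)\,(1-\frac1p)}\le C\,\sum_j2^{-j}\,\Phi(z,\ell_j(z)),
\]
and we integrate with respect to $\nu$. The same computation applies to $\Phi_0(\sum_j\nabla u_j)$, thanks to \eqref{gradient} and to the fact that $\nabla u_j=0$ almost everywhere on $\{u_j=0\}$.
\end{proof}

\section{From lengths to plane waves}
\label{sec:3}

This section is devoted to the following result. For $h=\infty$, the assumption $\ell(h)\ge1$ is void.

\begin{proposition}
\label{prop:key}
Let $a,\lambda,v>0$ and let $\ell$ be a length such that
\[
\I(a\,\ell)\le\lambda,\qquad|\{\ell<1\}|\le v,\qquad\ell(h)\ge1.
\]
Then there exists $R\ge1$ such that the set $B_R=\{\xi:\Psi(a/R,\xi)\le\lambda\}$ contains a character which detects $h$, and
\[
|B_R|\ge c\,\frac{R^{2p}}v.
\]
\end{proposition}

We first fix some notation. For a length $\sigma$ we put
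\[
\|\sigma\|=\inf\big\{R>0\,:\,\I(a\,\sigma/R)\le\lambda\big\}.
\]
This quantity is finite, monotone, subadditive and positively homogeneous. If $\rho(\xi)=\big\||1-\xi|\big\|$, then $B_R=\{\rho\le R\}$ for every $R>0$, by \eqref{wave}. We define
\[
V(R)=|B_R|\qquad\mbox{ and }\qquad V^*(R)=\sup_{t\ge1}\,t^{-2p}\,V(t\,R).
\]
Observe that $V(R)>0$, because $B_R$ is a neighborhood of the trivial character. The function $V^*$ is nondecreasing and
\begin{equation}
\label{doubling}
V(t\,R)\le V^*(t\,R)\le t^{2p}\,V^*(R),\qquad\mbox{ for }t\ge1.
\end{equation}
If $V^*(1)=\infty$, there are arbitrarily large $R$ with $V(R)\ge R^{2p}/v$. Since the sets $B_R$ increase to $\widehat G$, Proposition \ref{prop:key} is trivial in this case. {\it In the rest of the section we thus assume that $V^*$ is finite.}

Let $n$ be the smallest integer with $n\ge p+1$. By splitting into the shells $2^i\,M\,R<\rho\le2^{i+1}M\,R$ and using \eqref{doubling}, we get
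\begin{equation}
\label{tail}
\int_{\{\rho>M R\}}\left(\frac R\rho\right)^{2n}d\xi\le\frac C{M^2}\,V^*(R),\qquad\mbox{ for }R>0,\ M\ge1.
\end{equation}

\begin{lemma}
\label{lm:cone}
Let $\sigma$ be a length with $\|\sigma\|\le1$ and set $b(r)=|\{\sigma<r\}|$. Let $r>0$ be such that $b(n\,r)<\infty$, and let $f=(r-\sigma)_+/\|(r-\sigma)_+\|_{L^1}$. Then $\widehat f$ is real and
\[
|\widehat f(\xi)|\le\min\left\{1,\ \frac{4\,b(r)}{b(r/2)}\,\frac1{r\,\rho(\xi)}\right\},\qquad\qquad\int_{\widehat G}\widehat f^{\,2n}\,d\xi\ge\frac1{b(n\,r)}.
\]
\end{lemma}
\begin{proof}
The function $f$ is an even probability density. We have $\|(r-\sigma)_+\|_{L^1}\ge r\,b(r/2)/2>0$. Moreover, $\Delta_z(r-\sigma)_+$ is bounded by $\sigma(z)$ and vanishes outside a set of measure $2\,b(r)$. Hence
\[
|\widehat f(\xi)|\,|1-\xi(z)|\le\|\Delta_zf\|_{L^1}\le\frac{4\,b(r)}{r\,b(r/2)}\,\sigma(z),\qquad\mbox{ for every }z\in G.
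\]
By applying $\|\cdot\|$ to both sides we get the first estimate. Since $\sigma$ is subadditive, the $n$-fold convolution $f^{*n}$ is a probability density which vanishes outside $\{\sigma<n\,r\}$. Thus $\|f^{*n}\|_{L^2}^2\ge1/b(n\,r)$, which is the second estimate.
\end{proof}

The previous lemma is useful when the ratio $b(r)/b(r/2)$ is bounded. We have no such information, but an iteration removes the ratio.

\begin{lemma}
\label{lm:volume}
For every length $\sigma$ with $\|\sigma\|\le1$ and every $r>0$, we have
\[
|\{\sigma<r\}|\ge\frac c{V^*(1/r)}.
\]
\end{lemma}
\begin{proof}
Let $y(r)=b(r)\,V^*(1/r)$. Suppose that $b(n\,r)<\infty$ and set $D=b(r)/b(r/2)\ge1$. By Lemma \ref{lm:cone}, \eqref{tail} with $M=1$ and \eqref{doubling},
\[
\frac1{b(n\,r)}\le C\,V^*\left(\frac{4\,D}r\right)\le C\,D^{2p}\,V^*\left(\frac1{n\,r}\right),\qquad\mbox{ that is }\qquad 1\le C\,D^{2p}\,y(n\,r).
\]
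On the other hand, \eqref{doubling} gives $D\le b(n\,r)/b(r/2)\le C\,y(n\,r)/y(r/2)$. We eliminate $D$ and rename $n\,r$ as $r$. This gives $K=K(p)$ such that
\[
y\left(\frac r{2\,n}\right)\le K\,y(r)^{1+\frac1{2p}},\qquad\mbox{ whenever }y(r)<\infty.
\]
Suppose that $\varepsilon:=K^{2p}\,y(r)<1$ for some $r$, and let $r_i=r/(2n)^i$. By induction,
\[
K^{2p}\,V^*(1/r)\,b(r_i)\le K^{2p}\,y(r_i)\le\varepsilon^{\left(1+\frac1{2p}\right)^i}.
\]
Thus $b(r_i)$ decays doubly exponentially in $i$. This is impossible: on $\R^N$ the length $\sigma$ is Lipschitz, so that $b(r_i)$ is at least a fixed multiple of $r_i^N$, while on a countable group $b\ge1$. Hence $y\ge K^{-2p}$ everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
{\bf Step 1: choice of the frequency}. We have $\|\ell\|\le1$, thus $V^*(1)\ge c/v$ by Lemma \ref{lm:volume}. We choose $R\ge1$ with $R^{-2p}\,V(R)\ge V^*(1)/2$. Then, also using \eqref{doubling},
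\begin{equation}
\label{regular}
V(R)\ge c\,\frac{R^{2p}}v\qquad\mbox{ and }\qquad V^*(R)\le2\,V(R).
\end{equation}
If $h=\infty$ we are done. Otherwise, it is enough to find $M=M(p)\ge1$ such that $B_{2MR}$ contains a character detecting $h$. Indeed, $V(2\,M R)\ge V(R)\ge c\,(2\,MR)^{2p}/v$, for a smaller $c$.

\vskip.2cm\noindent
{\bf Step 2: a doubling ball}. We take a compact set $B\subseteq B_R$ with $|B|\ge V(R)/2$, and we set
\[
\sigma=\frac12\left(\ell+\frac{\beta_B}R\right),\qquad r=\frac1{4\,n\,R}.
\]
By Lemma \ref{lm:bohr} we have $\|\sigma\|\le1$. With the notation of Lemma \ref{lm:cone}, we also have
\[
b(n\,r)\le|\{\beta_B<1/2\}|\le\frac8{V(R)}\qquad\mbox{ and }\qquad b(r/2)\ge\frac c{V^*(8\,n\,R)}\ge\frac c{V(R)}.
\]
For the second estimate we used Lemma \ref{lm:volume}, \eqref{doubling} and \eqref{regular}. Thus Lemma \ref{lm:cone} gives
\[
|\widehat f|\le C\,\frac R\rho\qquad\mbox{ and }\qquad Z:=\int_{\widehat G}\widehat f^{\,2n}\,d\xi\ge\frac{V(R)}8.
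\]
By \eqref{tail} and \eqref{regular}, we can choose $M=M(p)\ge 1$ such that
\begin{equation}
\label{quarter}
\int_{\widehat G\setminus B_{MR}}\widehat f^{\,2n}\,d\xi\le\frac Z4.
\end{equation}

\noindent
{\bf Step 3: detection of $h$}. We have $\sigma(h)\ge1/2\ge2\,n\,r$. Hence $\{\sigma<n\,r\}$ is disjoint from its translate by $h$, and
\[
0=\int_Gf^{*n}(x)\,f^{*n}(x+h)\,dx=\int_{\widehat G}\widehat f^{\,2n}\,\re\xi(h)\,d\xi.
\]
If we had $\re\xi(h)>1/2$ on $B_{MR}$, by \eqref{quarter} the last integral would be at least $3\,Z/8-Z/4>0$. Therefore some $\xi\in B_{MR}$ satisfies $\re\xi(h)\le1/2$, and then $\xi$ or $\xi^2$ detects $h$. Both belong to $B_{2MR}$, because $|1-\xi^2|\le2\,|1-\xi|$.
\end{proof}

\section{A proof of the optimal Morrey inequality}
\label{sec:4}

We start with the inequality itself.

\begin{proposition}
\label{prop:upper}
For every $h\in(G\setminus\{0\})\cup\{\infty\}$, $m>0$ and $u\in\Lip(G)$, we have
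\[
u(0)-u(h)\le\frac{\E(u)}m+C\,\PP(h,C\,m).
\]
\end{proposition}
\begin{proof}
Let $g=|\Delta_hu|$, or $g=|u|$ if $h=\infty$, and let $T=\max g\ge u(0)-u(h)$. We can suppose that $\E(u)<m\,T$, so that $\E(g)\le2^p\,m\,T$. We will prove that $T\le C\,\PP(h,C\,m)$.

\vskip.2cm\noindent
{\bf Step 1: layers with low energy}. For $j\in\Z$, let
\[
t_j=\inf\big\{t\ge0\,:\,|\{g>t\}|\le2^{-j}\big\},\qquad a_j=t_j-t_{j-1},\qquad g_j=T_{t_{j-1},t_j}(g).
\]
The sequence $t_j$ vanishes for very negative $j$ and increases to $T$. If $a_j>0$, then
\begin{equation}
\label{sizes}
|\{g_j\not=0\}|\le2^{1-j},\qquad|\{g\ge t_j\}|\ge2^{-j},\qquad\|g_j\|_{L^1}\ge2^{-j}\,a_j.
\end{equation}
Let $j_0$ be the first index with $t_{j_0}\ge T/2$, so that $a_{j_0}>0$ and $\sum_{j\ge j_0}a_j\ge T/2$. We define
\[
\mathcal J=\big\{j\ge j_0\,:\,a_j>0,\ \E(g_j)\le2^{p+2}\,m\,a_j\big\}.
\]
By \eqref{layers}, the sum of the $a_j$ over the indices $j\ge j_0$ outside $\mathcal J$ is at most $T/4$. Hence
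\begin{equation}
\label{cheap}
\sum_{j\in\mathcal J}a_j\ge\frac T4.
\end{equation}

\noindent
{\bf Step 2: a length for each layer}. We fix $j\in\mathcal J$ and $v=2^{2-j}$. With the notation of Lemma \ref{lm:function}, we set
\[
\ell'=\frac8{a_j}\,\ell_{g_j,v},\qquad\ell''=\frac2T\,\ell_{u,2^{-j_0}},\qquad\ell=\ell'+\ell''.
\]
By \eqref{smallball} and \eqref{sizes} we have $|\{\ell<1\}|\le|\{\ell'<1\}|\le v$. If $h\not=\infty$, we test the definition of $\ell''(h)$ with the normalized characteristic function of $\{g\ge t_{j_0}\}$. This gives $\ell(h)\ge2\,t_{j_0}/T\ge1$. Finally, by Lemma \ref{lm:function}, \eqref{scaling} and the fact that $a_j\le T$,
\[
\I(a_j\,\ell')\le8^p\,\frac{\E(g_j)}v\le16^p\,2^j\,m\,a_j,\qquad\I(a_j\,\ell'')\le\frac{a_j}T\,2^p\,2^{j_0}\,\E(u)\le2^p\,2^j\,m\,a_j.
\]
By convexity and \eqref{scaling}, it follows that $\I(a_j\,\ell)\le\lambda:=32^p\,2^j\,m\,a_j$.

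\vskip.2cm\noindent
{\bf Step 3: summation}. Proposition \ref{prop:key} gives $R\ge1$ and a set of measure at least $c_0\,R^{2p}\,2^j$, containing a character which detects $h$, on which $\Psi(a_j/R,\cdot)\le\lambda$. Here $c_0=c_0(p)\le1$. Let $i=i(j)\in\Z$ be such that
\[
2^i\le c_0\,R^{2p}\,2^j<2^{i+1}.
\]
By (H3), on this set we have
\[
\Psi(R\,a_j,\xi)\le R^{2p}\,\lambda\le2^i\,(C_1\,m)\,(R\,a_j),\qquad\mbox{ with }C_1=\frac{2\cdot32^p}{c_0}.
\]
Thus $R\,a_j\le A_i(h,C_1\,m)$. Since $R^{2p}\ge2^{i-j}$ and $R\ge1$, we obtain
\[
a_j\le2^\frac{j-i}{2p}\,A_i(h,C_1\,m)\qquad\mbox{ and }\qquad2^{j-i}<\frac2{c_0}.
\]
We sum over $j\in\mathcal J$, grouping the indices according to the value of $i(j)$. By \eqref{cheap},
\[
\frac T4\le\sum_{i\in\Z}A_i(h,C_1\,m)\sum_{j\,:\,2^{j-i}<2/c_0}2^\frac{j-i}{2p}\le C\,\PP(h,C_1\,m).
\]
Since $\PP(h,\cdot)$ is nondecreasing, the two constants can be taken equal.
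\end{proof}

We now construct the functions which show that this estimate is optimal.

\begin{proposition}
\label{prop:lower}
Let $\mathcal J\subseteq\Z$ be finite. For $j\in\mathcal J$, let $a_j$ be an admissible amplitude in the definition of $A_j(h,m)$, and let $S=\sum_{j\in\mathcal J}a_j$. There exists $u\in\Lip(G)$ such that
\[
0\le u\le u(0)=S,\qquad u(h)=0,\qquad|\{u\not=0\}|\le\sum_{j\in\mathcal J}2^{3-j},\qquad\E(u)\le C_0\,m\,S,
\]
where $C_0=C_0(p)$.
\end{proposition}
\begin{proof}
Inside the set \eqref{admissible} with $a=a_j$, we pick a compact set $K_j$ with $|K_j|\ge2^{j-1}$ and a character $\xi_j$ detecting $h$. We define
\[
\ell_j=2\,\beta_{K_j}+|1-\xi_j|\qquad\mbox{ and }\qquad u_j=a_j\,(1-\ell_j)_+.
\]
By Lemma \ref{lm:bohr}, we have $u_j\in\Lip(G)$ and $|\{u_j\not=0\}|\le2^{3-j}$. Moreover $0\le u_j\le u_j(0)=a_j$. We also have $u_j(h)=0$, because $|1-\xi_j(h)|\ge\sqrt2$ when $h\not=\infty$. Finally $|\Delta_zu_j|\le a_j\,\ell_j(z)$, and by convexity, \eqref{scaling} and \eqref{wave}
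\[
\I(a_j\,\ell_j)\le3^p\,2^j\,m\,a_j.
\]
By Lemma \ref{lm:pile}, the function $u=\sum_{j\in\mathcal J}u_j$ has the required properties.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $G$ be $\R^N$ or a countable abelian group, and let the energy \eqref{energy} satisfy {\rm (H1)--(H3)}. For every $h\in(G\setminus\{0\})\cup\{\infty\}$ and every $E>0$, we have
\[
\omega(h,E)\simeq\inf_{m>0}\left\{\frac Em+\PP(h,m)\right\},
\]
with constants depending only on $p$. In particular, the two sides are finite or infinite together.
\end{theorem}
\begin{proof}
The upper bound on $\omega$ is Proposition \ref{prop:upper}, with $m/C$ in place of $m$. For the lower bound, we can suppose that $w=\omega(h,E)$ is finite. It is positive, since $\E(t\,u)\le t\,\E(u)<\infty$ for $u\in\Lip(G)$ and $0\le t\le1$. We choose
\[
m=\frac E{2\,C_0\,w}.
\]
If $\PP(h,m)>2\,w$, Proposition \ref{prop:lower} gives $u$ with $u(0)-u(h)=S>2\,w$ and $\E(u)\le C_0\,m\,S$. Then $2\,w\,u/S$ has increment $2\,w$ and energy at most $E$, against the definition of $w$. Therefore $E/m+\PP(h,m)\le(2\,C_0+2)\,w$.
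\end{proof}

\section{Homogeneous energies}
\label{sec:5}

In this section $\Phi(z,t)=t^p$ and $\Phi_0$ is $p$-homogeneous. We set
\[
\psi(\xi)=\Phi_0(k)+\int_G|1-\xi(z)|^p\,d\nu(z),\qquad\mathcal V(t)=|\{\psi\le t\}|,\qquad q=\frac1{p-1},
\]
and
\[
\mm(h)=\inf_{u\in\Lip(G)}\Big\{\E(u)\,:\,u(0)-u(h)=1\Big\},\qquad\Theta(h)=\int_{\Lambda(h)}^\infty\left(\frac{\mathcal V(t)}t\right)^q\frac{dt}t.
\]
Here $\Lambda(h)$ is defined in \eqref{wolff}, so that $\Lambda(\infty)=0$.

\begin{theorem}
\label{thm:hom}
For every $h\in(G\setminus\{0\})\cup\{\infty\}$, we have $\mm(h)\simeq\Theta(h)^{1-p}$.
\end{theorem}
\begin{proof}
Let $\tau_j\in[0,\infty]$ be the infimum of those $t>0$ for which $\{\psi\le t\}$ has measure at least $2^j$ and contains a character detecting $h$. Then
\begin{equation}
\label{Aj}
A_j(h,m)=\left(\frac{2^j\,m}{\tau_j}\right)^q=q\,m^q\int_{\Lambda(h)}^\infty2^{j\,q}\,1_{\{\mathcal V(t)\ge2^j\}}\,\frac{dt}{t^{1+q}}.
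\end{equation}
By summing over $j$ we get $\PP(h,m)\simeq m^q\,\Theta(h)$. Theorem \ref{thm:main} now gives
\[
\mm(h)^{-\frac1p}=\omega(h,1)\simeq\inf_{m>0}\left\{\frac1m+m^q\,\Theta(h)\right\}\simeq\Theta(h)^\frac{p-1}p.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:kesten}
For $G=\R^N$, the following facts are equivalent:
\begin{itemize}
\item[(i)] $\displaystyle\int_1^\infty\left(\frac{\mathcal V(t)}t\right)^\frac1{p-1}\frac{dt}t<\infty$;
\item[(ii)] $\mm(h)>0$ for every $h\in\R^N\setminus\{0\}$, and $\mm(h)\to\infty$ as $h\to0$;
\item[(iii)] there is $L>0$ such that $\|u\|^p_{L^\infty}\le L\,\big(\E(u)+\|u\|^p_{L^p}\big)$, for every $u\in\Lip(\R^N)$.
\end{itemize}
\end{corollary}
\begin{proof}
Assume (i), so that $\mathcal V$ is finite. As a function of $k$, $\psi^{1/p}$ is continuous, even and subadditive. Its sublevel sets are bounded, otherwise a larger sublevel set would contain infinitely many disjoint balls of the same radius. Hence $\Lambda(h)\to\infty$ as $h\to0$. Moreover, $\{\psi=0\}$ is a bounded subgroup of $\R^N$, thus it is trivial. By compactness, $\Lambda(h)>0$ for every $h$. Then (ii) follows from Theorem \ref{thm:hom}.

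If (ii) holds, then $|u(x)|\le|u(x+z)|+\E(u)^{1/p}$ for $z$ in a fixed small ball. By averaging in $z$ we get (iii).

If (i) fails, \eqref{Aj} shows that $\sum_{j\ge i}A_j(\infty,1)=\infty$ for every $i$. By Proposition \ref{prop:lower}, for arbitrarily large $S$ there is a function $u/S$ with maximum $1$, energy at most $C_0\,S^{1-p}$ and $\|u/S\|_{L^p}^p\le2^{4-i}$. Thus (iii) fails.
\end{proof}

A countable group with conductances $\nu$ is called {\it $p$-parabolic} if $\mm(\infty)=0$. Since in this case $\mathcal V\le1$, Theorem \ref{thm:hom} has the following immediate consequence.

\begin{corollary}
\label{cor:CF}
Let $\nu$ be any finite measure on a countable abelian group $G$. Then $(G,\nu)$ is $p$-parabolic if and only if
\[
\int_0^1\left(\frac{\mathcal V(t)}t\right)^\frac1{p-1}\frac{dt}t=\infty.
\]
\end{corollary}

For $p=2$, Fubini's theorem turns these two tests into the familiar ones, namely $\int(1+\psi)^{-1}d\xi<\infty$ and $\int\psi^{-1}d\xi=\infty$.

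\begin{remark}[The symbol does not determine the energy]
\label{rem:cube}
Let $p>2$ and $G=(\Z/2\Z)^d$, with standard generators $\mathbf e_1,\dots,\mathbf e_d$. We take $\nu=\sum_i\delta_{\mathbf e_i}$ and $\nu'=\nu+\delta_{\mathbf e_1+\dots+\mathbf e_d}$. The two symbols satisfy $\psi\le\psi'\le2\,\psi$. However, for $u(x)=\sum_i(-1)^{x_i}$ we have
\[
\E(u)=2^{p+d}\,d\qquad\mbox{ and }\qquad\E'(u)\ge2^p\,\|u\|^p_{L^p}\ge2^{p+d}\,d^\frac p2.
\]
Thus Theorem \ref{thm:hom} does not come from an equivalence of norms.
\end{remark}

\section{Some properties of extremals}
\label{sec:6}

We keep the notation of Section \ref{sec:5}, with $G=\R^N$ and $\Phi_0=0$, and we assume the equivalent conditions of Corollary \ref{cor:kesten}. We write $Du(x,z)=\Delta_zu(x)$ and $J_p(t)=|t|^{p-2}\,t$. Double integrals are taken with respect to $dx\,d\nu(z)$.

Let $\mathcal W$ be the space of bounded continuous functions which are pointwise limits of sequences $u_n\in\Lip(\R^N)+\R$ with bounded energies. It is stable under sums, products, translations and truncations. For such a sequence, $Du_n$ converges weakly to $Du$ in $L^p(dx\,d\nu)$. By Mazur's lemma, we then get
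\begin{equation}
\label{morreyW}
\mm(x-y)\,|u(x)-u(y)|^p\le\E(u),\qquad\mbox{ for every }u\in\mathcal W,\ x\not=y.
\end{equation}

\begin{lemma}
For every $h\in\R^N\setminus\{0\}$ there is a unique $U_h\in\mathcal W$ such that $U_h(0)=1$, $U_h(h)=0$ and $\E(U_h)=\mm(h)$. We have $0\le U_h\le1$ and
\begin{equation}
\label{EL}
\iint J_p(DU_h)\,D\varphi=\mm(h)\,\big(\varphi(0)-\varphi(h)\big),\qquad\mbox{ for every }\varphi\in\mathcal W.
\end{equation}
\end{lemma}
\begin{proof}
Let $u_n$ be a minimizing sequence for $\mm(h)$. The functions $T_{0,1}(u_n-u_n(h))$ are equicontinuous by Corollary \ref{cor:kesten} (ii). The Arzel\`a--Ascoli theorem, Fatou's lemma and \eqref{morreyW} give $U_h$. By strict convexity $DU_h$ is unique, and then so is $U_h$, by \eqref{morreyW}. Finally, \eqref{morreyW} for $U_h+t\,\varphi$ at the points $0$ and $h$ is an equality for $t=0$. By differentiating in $t$ we get \eqref{EL}.
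\end{proof}

In the next result, the upper bound is an instance of the sharp H\"older estimate for $p$-resistance forms of Kajino and Shimizu \cite[Section 6.4]{KS}, whose short proof we include. What we add is the lower bound and the explicit form of the modulus.

\begin{theorem}
\label{thm:extremal}
Let $d(z)=\mm(z)^{-1/(p-1)}$, so that $d(z)\simeq\Theta(z)$. For every $h,z\in\R^N\setminus\{0\}$, we have
\[
|U_h(x+z)-U_h(x)|\le\frac{d(z)}{d(h)},\qquad\mbox{ for every }x\in\R^N.
\]
Conversely, if $d(z)\le d(h)/4$, then
\[
\max_{x\in\{0,h\}}\,\max_\pm\,|U_h(x\pm z)-U_h(x)|\ge c\,\frac{d(z)}{d(h)}.
\]
\end{theorem}
\begin{proof}
We set $L=d(h)$, $b=d(z)$ and $g=L\,U_h$. By \eqref{EL} we have $\iint J_p(Dg)\,D\varphi=\varphi(0)-\varphi(h)$. In particular, for $0\le\alpha<\beta\le L$
\begin{equation}
\label{flux}
\E\big(T_{\alpha,\beta}(g)\big)\le\iint|Dg|^{p-1}\,|DT_{\alpha,\beta}(g)|=\beta-\alpha.
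\end{equation}
We choose as $\alpha,\beta$ the values of $g$ at $x$ and $x+z$. Then \eqref{morreyW} gives $\mm(z)\,(\beta-\alpha)^p\le\beta-\alpha$, that is $|\Delta_zg|\le b$. This is the upper bound.

For the lower bound, let $\delta$ be the maximum of $|g(x\pm z)-g(x)|$ for $x\in\{0,h\}$. We must prove that $\delta\ge c\,b$. Let $\widetilde g=g(\cdot-z)$ and $F=J_p(Dg)-J_p(D\widetilde g)$, so that
\[
\iint F\,D\varphi=\varphi(0)-\varphi(h)-\varphi(z)+\varphi(h+z),\qquad\mbox{ for every }\varphi\in\mathcal W.
\]
The choice $\varphi=g-\widetilde g$ gives
\begin{equation}
\label{monotone}
\iint F\,(Dg-D\widetilde g)\le4\,\delta.
\end{equation}
From now on we take $\varphi=\chi\,U_z$, where $\chi=T_{L-2b,L-b}(g)/b$. By the upper bound, $\chi$ equals $1$ at $0$ and $z$, and it vanishes at $h$ and $h+z$. By \eqref{flux} we have $\E(\chi)\le b^{1-p}=\E(U_z)$. Thus
\begin{equation}
\label{test}
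\iint F\,D\varphi=1,\qquad0\le\varphi\le1,\qquad\E(\varphi)\le2^p\,b^{1-p}.
\end{equation}
If $p\le2$, then $|F|^{p/(p-1)}\le C\,F\,(Dg-D\widetilde g)$. H\"older's inequality, \eqref{monotone} and \eqref{test} yield $1\le C\,(\delta/b)^{(p-1)/p}$, as desired.

If $p>2$, then $F^2\le(p-1)\,(|Dg|^{p-2}+|D\widetilde g|^{p-2})\,F\,(Dg-D\widetilde g)$. By the Cauchy--Schwarz inequality,
\[
1\le C\,\delta\,\iint\big(|Dg|^{p-2}+|D\widetilde g|^{p-2}\big)\,|D\varphi|^2.
\]
It remains to bound the last integral by $C/b$. Let $w$ be either $g$ or $\widetilde g$. We have $w>L-3\,b$ on $\{\varphi\not=0\}$. Hence $|DT_{L-4b,L}(w)|\ge\min\{|Dw|,b\}$ wherever $D\varphi\not=0$. Since \eqref{flux} holds for $\widetilde g$ as well, we obtain
\[
\iint_{\{D\varphi\not=0\}}|Dw|^{p-1}\,\min\{|Dw|,b\}\le4\,b.
\]
We use H\"older's inequality on $\{|Dw|\le b\}$, and the bound $|D\varphi|\le1$ on $\{|Dw|>b\}$. This gives
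\[
\iint|Dw|^{p-2}\,|D\varphi|^2\le(4\,b)^\frac{p-2}p\,\E(\varphi)^\frac2p+\frac{4\,b}{b^2}\le\frac Cb.\qedhere
\]
\end{proof}

\section{Some examples}
\label{sec:7}

\subsection{Fractional energies with an arbitrary angular part}
Let $N/p<s<1$ and let $\mu$ be a finite measure on $\mathbb S^{N-1}$, not concentrated on a hyperplane through the origin. We consider
\[
\E(u)=\int_{\mathbb S^{N-1}}\int_0^\infty\frac{\|\Delta_{t\,\theta}u\|^p_{L^p}}{t^{1+s\,p}}\,dt\,d\mu(\theta).
\]
Then $\psi(k)=\kappa\int|k\cdot\theta|^{s\,p}\,d\mu$, where $\kappa=\int_0^\infty|1-e^{it}|^p\,t^{-1-s\,p}\,dt\simeq1/(1-s)$. Let $K$ be the convex body $\{\psi\le\kappa\}$, with Lebesgue measure $\mathrm{vol}(K)$ and support function $H_K$. We have
\[
\mathcal V(t)=\frac{\mathrm{vol}(K)}{(2\pi)^N}\left(\frac t\kappa\right)^\frac N{s\,p},\qquad\Lambda(h)=\kappa\left(\frac\pi{2\,H_K(h)}\right)^{s\,p}.
\]
Since $N<p$, Theorem \ref{thm:hom} gives, uniformly in $s$ and $\mu$,
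\[
\mm(h)\simeq\frac{(s\,p-N)^{p-1}}{1-s}\,\frac1{\mathrm{vol}(K)\,H_K(h)^{s\,p-N}}.
\]
When $\mu$ is the surface measure, we have $\mm(h)=\mm_{s,p}\,|h|^{N-s\,p}$ and we recover \cite[Proposition 8.2]{BPS}. In this case $U_h$ is an extremal for \eqref{frac}. By Theorem \ref{thm:extremal}, its H\"older seminorm on $\R^N$ with exponent $\beta=(s\,p-N)/(p-1)$ is exactly $|h|^{-\beta}$, and $U_h$ is not locally H\"older continuous with any larger exponent.

\subsection{A different order and growth in each direction}
Let $0<s_l<1<p_l$ for $l=1,\dots,N$, and let
\[
\E(u)=\sum_{l=1}^N\int_\R\frac{\|\Delta_{t\,\mathbf e_l}u\|^{p_l}_{L^{p_l}}}{|t|^{1+s_l\,p_l}}\,dt,\qquad\alpha=\sum_{l=1}^N\frac1{s_l\,p_l},\qquad\gamma=\sum_{l=1}^N\frac1{s_l}.
\]
Up to constants depending on the exponents, the set \eqref{admissible} is a box with sides $(2^j\,m\,a^{1-p_l})^{1/(s_lp_l)}$. Thus $A_j(t\,\mathbf e_l,m)$ is comparable to
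\[
\min\left\{\big(m^\alpha\,2^{j\,(\alpha-1)}\big)^\frac1{\gamma-\alpha},\ \big(2^j\,m\,|t|^{s_l\,p_l}\big)^\frac1{p_l-1}\right\}.
\]
The series $\PP$ converges if and only if $\alpha<1$. In this case, by Theorem \ref{thm:main}, $\omega(t\,\mathbf e_l,E)$ is comparable to
\[
\Big(E\,|t|^{(1-\alpha)\,s_l\,p_l}\Big)^\frac1{\gamma+(1-\alpha)\,p_l}.
\]

\subsection{Fully anisotropic local energies}
Let $\nu=0$, and suppose that the sets $K_\tau=\{\Phi_0\le\tau\}$ are bounded. Then $a$ is admissible for $A_j(h,m)$ if and only if
\[
\mathrm{vol}(K_\tau)\ge2^j\,(2\pi\,a)^N\qquad\mbox{ and }\qquad H_\tau(h)\ge\frac\pi2\,a,\qquad\mbox{ where }\tau=2^j\,m\,a.
\]
Theorem \ref{thm:main} thus gives the optimal modulus of continuity, in each direction, for every fully anisotropic Orlicz--Sobolev energy satisfying (H3). It depends only on the volumes of the sets $K_\tau$ and on their widths in that direction.

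\begin{thebibliography}{99}

\bibitem{AFS} A. Adriani, F. Fischer, A. G. Setti, Characterizations of $p$-parabolicity on graphs, arXiv:2507.13696.

\bibitem{ACPS} A. Alberico, A. Cianchi, L. Pick, L. Slav\'ikov\'a, On the modulus of continuity of fractional Orlicz--Sobolev functions, Math. Ann., {\bf 391} (2025).

\bibitem{AJ} R. Arora, S. Jarohs, Nonlocal Sobolev-Orlicz embeddings and boundedness of critical nonlocal equations, arXiv:2612.03529.

\bibitem{BPS} L. Brasco, F. Prinari, F. Sk, On Morrey's inequality in Sobolev-Slobodecki\u{\i} spaces, arXiv:2309.06058.

\bibitem{Br} J. Bretagnolle, R\'esultats de Kesten sur les processus \`a accroissements ind\'ependants, in {\it S\'eminaire de Probabilit\'es V}, Lecture Notes in Math., {\bf 191}, Springer, 1971.

\bibitem{CF} K. L. Chung, W. H. J. Fuchs, On the distribution of values of sums of random variables, Mem. Amer. Math. Soc., {\bf 6} (1951).

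\bibitem{Ci1} A. Cianchi, Continuity properties of functions from Orlicz-Sobolev spaces and embedding theorems, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), {\bf 23} (1996).

\bibitem{Ci2} A. Cianchi, A fully anisotropic Sobolev inequality, Pacific J. Math., {\bf 196} (2000).

\bibitem{CS} T. Coulhon, L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, Rev. Mat. Iberoamericana, {\bf 9} (1993).

\bibitem{Fo} G. Foghem, Nonlocal Gagliardo-Nirenberg-Sobolev type inequality, arXiv:2105.07989.

\bibitem{GR} A. M. Garsia, E. Rodemich, Monotonicity of certain functionals under rearrangement, Ann. Inst. Fourier, {\bf 24} (1974).

\bibitem{HS} R. Hynd, F. Seuffert, Extremal functions for Morrey's inequality, Arch. Ration. Mech. Anal., {\bf 241} (2021).

\bibitem{KS} N. Kajino, R. Shimizu, Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets, arXiv:2404.13668.

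\bibitem{Ke} H. Kesten, Hitting probabilities of single points for processes with stationary independent increments, Mem. Amer. Math. Soc., {\bf 93} (1969).

\bibitem{KSp} H. Kesten, F. Spitzer, Random walk on countably infinite Abelian groups, Acta Math., {\bf 114} (1965).

\bibitem{Ko} V. I. Kolyada, Rearrangements of functions and embedding theorems, Russian Math. Surveys, {\bf 44} (1989).

\bibitem{Maz} V. Maz'ya, {\it Sobolev spaces with applications to elliptic partial differential equations}, second edition, Springer, 2011.

\bibitem{Sa} T. Sanders, A Fre\u{\i}man-type theorem for locally compact abelian groups, Ann. Inst. Fourier, {\bf 59} (2009).

\bibitem{TV} T. Tao, V. Vu, {\it Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{Tav} A. Tavakoli, Extremal functions for a fractional Morrey inequality: symmetry properties and limit at infinity, arXiv:2309.06818.

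\bibitem{TT} R. Tessera, M. Tointon, Sharp relations between volume growth, isoperimetry and escape probability in vertex-transitive graphs, arXiv:2001.01467.

\end{thebibliography}

\end{document}
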